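# A short proof of Li's finiteness theorem for regular vertex operator algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li proved that a regular vertex operator algebra is $C_2$-cofinite and finitely generated, has finite fusion rules, and has finitely many irreducible modules. We derive all four statements, in full generality, from one short lemma about sequences of vectors in an ordinary module. Beyond the axioms, we quote only the existence of the contragredient module. We use no module structure on the full dual, no Zhu algebra and no Frenkel–Zhu bimodule.

## 1. Introduction

For a module $W$ over a vertex operator algebra $V$ and $n\ge2$, let
$$C_n(W)=\operatorname{span}\{v_{-n}w : v\in V,\ w\in W\}.$$

**Theorem.** *Let $V$ be a vertex operator algebra such that $L(0)$ acts locally finitely on every weak $V$-module. Then:*

*(a) $\dim W/C_n(W)<\infty$ for every ordinary module $W$ and every $n\ge 2$. In particular, $V$ is $C_2$-cofinite.*

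*(b) $V$ is finitely generated.*

*(c) If $W_1,W_2,W_3$ are ordinary modules and $W_1,W_2$ are irreducible, then the space $I\binom{W_3}{W_1\,W_2}$ of intertwining operators is finite-dimensional.*

*(d) $V$ has only finitely many irreducible $\mathbb N$-gradable weak modules up to isomorphism.*

The hypothesis holds for Li's class $\mathcal A$, which consists of the $V$ for which $L(0)$ acts semisimply on every weak module. In particular it holds when $V$ is *regular*, meaning that every weak module is a direct sum of irreducible ordinary modules. So the Theorem contains both main theorems of Li's paper [L1, Theorems 3.8 and 3.13]. As in that paper, $V$ may have negative weights and need not be simple or self-dual.

### Previous proofs

Li extends the contragredient action to the full dual $W^*$ and constructs the largest weak module $D(W)\subseteq W^*$. He then shows that $D(W)$ contains $(W/C_n(W))^*$ and equals the graded dual $W'$.

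For $V$ without negative weights, Miyamoto [M, Theorem 2.7] showed that local finiteness of $L(0)$ suffices for $C_2$-cofiniteness, and proved the converse. His is the shortest earlier argument I know, but it quotes Li's construction. Dong and Yu [DY] proved $C_2$-cofiniteness of a simple $V$ whose $\mathbb Z$-graded weak modules are completely reducible. They also rely on Li's construction. Current work still refers to [L1] for the result; see [SY, Proposition 2.14].

For (c) and (d), Li uses the theories of Zhu [Z] and Frenkel–Zhu [FZ, L2]. Later finiteness proofs for fusion rules, such as those in [ABD, §5] and [H], also start from a cofiniteness condition on the modules.

### What is new

The contribution is the proof. For $k\in\mathbb Z$, define
$$T_k(W)=\{w\in W : v_mw=0 \text{ for all homogeneous } v\in V \text{ and all } m\ge 2\operatorname{wt}v+k\}.$$
The proof has two steps that I have not seen elsewhere.

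1. The space $T_k(W)$ is finite-dimensional, because a sequence of its vectors generates a weak module inside $W\times W\times\cdots$. The module axioms there hold coordinate by coordinate.
2. The leading coefficient of an intertwining operator on two lowest weight vectors lies in $T_0(W_3)$. This proves (c) with no duals and no cofiniteness condition.

The table compares the ingredients of the two proofs.

| Part | Used in [L1] | Used here |
|---|---|---|
| (a) | The opposite Jacobi identity, extracted from the proof of [FHL, Theorem 5.2.1]; a Lie algebra action on $W^*$; the module $D(W)$; the equality $D(W)=W'$ | Step 1, applied to $W'$ |
| (b) | An auxiliary space $C_1(V)$, with its own cofiniteness proof | Part (a) for one value of $n$ |
| (c) | Part (a); the bimodule $A(W)$ and its finite-dimensionality; the fusion rule bound of [FZ, L2] | Steps 1 and 2 |
| (d) | Part (a); Zhu's algebra and his correspondence for irreducible modules | Part (a) and the Jacobi identity |

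Part (a) keeps Li's key observation that functionals vanishing on $C_n(W)$ have poles of bounded order. This and the other borrowed ideas are credited and proved where they occur. Section 5 shows that the same sequence also gives the $C_2$-cofiniteness theorem of Dong and Yu in a few lines.

## 2. Conventions

We use the standard definitions [FHL, LL], over $\mathbb C$. Write $V=\bigoplus_{j\ge -d}V_{(j)}$ with $d\ge0$. In components, the Jacobi identity is

$$
\sum_{i\ge0}\binom pi (v_{r+i}a)_{p+q-i}\,b
=\sum_{i\ge0}(-1)^i\binom ri\Big(v_{p+r-i}\,a_{q+i}\,b-(-1)^r a_{q+r-i}\,v_{p+i}\,b\Big).
\tag{J}
$$

A *weak module* $M$ carries operators $v_m$, linear in $v\in V$, with three properties:

- $v_mb=0$ for $m\gg0$, for each $v\in V$ and $b\in M$;
- $\mathbf 1_m=\delta_{m,-1}$;
- (J) holds for $v,a\in V$, $b\in M$ and $p,q,r\in\mathbb Z$.

It is *$\mathbb N$-gradable* if it has an $\mathbb N$-grading in which $v_m$ has degree $\operatorname{wt}v-m-1$. It is *ordinary* if it is the direct sum of finite-dimensional $L(0)$-eigenspaces $M_{(h)}$, $h\in\mathbb C$, and for each $h$ we have $M_{(h-i)}=0$ for all large integers $i$.

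An *intertwining operator* $\mathcal Y(a,x)=\sum_{q\in\mathbb C}a_qx^{-q-1}$ of type $\binom{W_3}{W_1\,W_2}$ consists of linear maps $a_q:W_2\to W_3$, linear in $a\in W_1$, with three properties:

- $a_{q+i}b=0$ for all large integers $i$, for each $a,b,q$;
- $(L(-1)a)_q=-q\,a_{q-1}$;
- (J) holds for $v\in V$, $a\in W_1$, $b\in W_2$, $p,r\in\mathbb Z$ and $q\in\mathbb C$.

Taking $v$ to be the conformal vector, $p=1$ and $r=0$ gives the usual rule for homogeneous $a$ and $b$:
$$\operatorname{wt}(a_qb)=\operatorname{wt}a+\operatorname{wt}b-q-1.\tag{1}$$

We quote one result. It holds for every vertex operator algebra, with no hypothesis on its weak modules, and we need only its statement.

**Contragredient module** ([FHL, Theorem 5.2.1]; see [HLZ, §2] for complex weights). *If $W$ is an ordinary module, then $W'=\bigoplus_h W_{(h)}^*$ is an ordinary module, on which homogeneous $v\in V$ acts by*
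$$
\langle v_mf,w\rangle=(-1)^{\operatorname{wt}v}\sum_{i\ge0}\frac1{i!}\big\langle f,\,(L(1)^iv)_{2\operatorname{wt}v-m-i-2}\,w\big\rangle .
\tag{2}
$$

## 3. The lemma

The hypothesis of the Theorem is used only here.

**Lemma.** *Suppose $L(0)$ acts locally finitely on every weak $V$-module. Then $\dim T_k(W)<\infty$ for every ordinary module $W$ and every $k\in\mathbb Z$.*

*Proof.* Let each $v_m$ act coordinatewise on sequences $s=(w_1,w_2,\dots)$ of vectors in $W$. Let $P$ be the space of sequences $s$ such that, for each $v\in V$, we have $v_ms=0$ for $m\gg0$. The case $r=0$ of (J) gives
$$v_pu_qs=u_qv_ps+\sum_{i\ge0}\binom pi(v_iu)_{p+q-i}\,s .$$
Only finitely many $v_iu$ are nonzero, so for $s\in P$ the right side vanishes when $p\gg0$. Thus $u_qP\subseteq P$. On $P$ all sums in (J) are finite, and the axioms hold because they hold in each coordinate. So $P$ is a weak module.

The space $T_k(W)$ is graded, being an intersection of kernels of homogeneous operators. Suppose it is infinite-dimensional. Since weight spaces are finite-dimensional, it contains nonzero vectors $w_1,w_2,\dots$ of distinct weights $h_1,h_2,\dots$. The sequence $s=(w_j)$ lies in $P$, because $v_ms=0$ for $m\ge2\operatorname{wt}v+k$. For every nonzero polynomial $g$,
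$$g(L(0))\,s=\big(g(h_1)w_1,\ g(h_2)w_2,\ \dots\big)\ne0 ,$$
because $g$ has finitely many roots. This contradicts local finiteness. ∎

The commutator computation is standard, as in [L1, Lemma 2.7]. The final contradiction is modelled on the one in [M, Theorem 2.7].

## 4. Proof of the Theorem

### (a) Cofiniteness

Since $(L(-1)v)_{-j}=j\,v_{-j-1}$, the graded subspace $C_n(W)$ contains $v_{-j}W$ for all $v\in V$ and $j\ge n$.

Let $f\in W'$ vanish on $C_n(W)$. If $m\ge2\operatorname{wt}v+n-2$, then every mode on the right of (2) has index at most $-n$, so $v_mf=0$. (This is Li's observation [L1, Proposition 3.6].) Hence the graded dual of $W/C_n(W)$ is contained in $T_{n-2}(W')$, which is finite-dimensional by the Lemma. ∎

### (b) Finite generation

Take $n=d+2$, a choice suggested for negative weights in the introduction of [M]. By (a), $V=U\oplus C_n(V)$ for some finite-dimensional graded subspace $U$. For nonzero homogeneous $u,v\in V$,
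$$\operatorname{wt}(u_{-n}v)=\operatorname{wt}u+\operatorname{wt}v+d+1>\max(\operatorname{wt}u,\operatorname{wt}v).$$
So every homogeneous vector is an element of $U$ plus a sum of products of vectors of smaller weight. By induction on weight, $U$ generates $V$. ∎

### (c) Fusion rules

Fix nonzero homogeneous vectors $a\in W_1$ and $b\in W_2$, each of lowest weight in its class modulo $\mathbb Z$. Then
$$v_ma=0\quad\text{and}\quad v_mb=0\qquad\text{for homogeneous } v \text{ and } m\ge\operatorname{wt}v. \tag{3}$$
Let $\mathcal Y$ be an intertwining operator of type $\binom{W_3}{W_1\,W_2}$.

*Claim 1. If $\mathcal Y(a,x)b=0$, then $\mathcal Y=0$.*

This is well known [DL, Proposition 11.9]; here is a proof. Let $K=\{y\in W_2:\mathcal Y(a,x)y=0\}$. For $y\in K$ and $r=\operatorname{wt}v$, identity (J) reduces to
$$\sum_{i\ge0}(-1)^i\binom ri a_{q+r-i}\,v_{p+i}\,y=0\qquad\text{for all }p,q.$$
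So if $v_{p+i}y\in K$ for all $i\ge1$, then $v_py\in K$. Since $v_py=0$ for $p\gg0$, descending induction on $p$ shows that $K$ is a submodule. It contains $b$, so $K=W_2$ and $\mathcal Y(a,x)=0$.

By (J) with $p=0$, the set $\{a'\in W_1:\mathcal Y(a',x)=0\}$ is a submodule. It contains $a$, so $\mathcal Y=0$.

*Claim 2. If $\mathcal Y\ne0$, then some $a_qb$ is a nonzero element of $T_0(W_3)$.*

By Claim 1 and truncation, there is a $q$ with $a_qb\ne0$ and $a_{q+i}b=0$ for all $i\ge1$. Given homogeneous $v$ and $m\ge2\operatorname{wt}v$, put $r=\operatorname{wt}v$ and $p=m-r\ge\operatorname{wt}v$ in (J). By (3) and the choice of $q$, every term other than $v_ma_qb$ vanishes. Hence $v_ma_qb=0$, which proves the claim.

Now fix a weight-preserving linear projection $\pi:W_3\to T_0(W_3)$, and consider the linear map
$$\mathcal Y\longmapsto\sum_{q\in\mathbb C}\pi(a_qb)\in T_0(W_3).$$
By (1), the summands lie in different weight spaces. The sum is therefore finite by the Lemma, and it is nonzero for $\mathcal Y\neq0$ by Claim 2. So the map is injective, and
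$$\dim I\binom{W_3}{W_1\,W_2}\le\dim T_0(W_3)<\infty. \qquad ∎$$

### (d) Irreducible modules

Let $M^1,\dots,M^\ell$ be pairwise nonisomorphic irreducible $\mathbb N$-gradable weak modules, graded so that $M^j(0)\neq0$. By (a), it suffices to show that $\ell\le\dim V/C_2(V)$.

Put $M=M^1\oplus\dots\oplus M^\ell$, and choose $b\in M(0)$ with all $\ell$ components nonzero. For homogeneous $u,v\in V$ and $p=\operatorname{wt}v$, we have $v_{p+i}b=0$ for all $i\ge0$. So (J) becomes
$$
\sum_{i\ge0}\binom pi(v_{r+i}u)_{p+q-i}\,b=\sum_{i\ge0}(-1)^i\binom ri v_{p+r-i}\,u_{q+i}\,b .
\tag{4}
$$

Let $S$ be the span of all the vectors $u_qb$. The left side of (4) lies in $S$, and $u_qb=0$ for $q\gg0$. Descending induction on $q$, for all $r$ at once, gives $v_{p+r}u_qb\in S$. Thus $S$ is a graded submodule (a standard fact; see [LL, §4.5]).

Since $b\in S$, the module $S$ projects onto each $M^j$. It therefore has $\ell$ distinct composition factors as a graded module. As $M$ has length $\ell$, we get $S=M$. Taking degree $0$, the linear map
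$$\varphi:V\to M(0),\qquad \varphi(u)=u_{\operatorname{wt}u-1}\,b\quad(u\text{ homogeneous}),$$
is surjective.

Now put $r=-2$ and $q=\operatorname{wt}u$ in (4). The right side vanishes, and we obtain Zhu's relation [Z]
$$\varphi(v_{-2}u)=-\sum_{i\ge1}\binom{\operatorname{wt}v}{i}\varphi(v_{i-2}u).$$
Each $v_{i-2}u$ on the right has smaller weight than $v_{-2}u$. So if $U$ is a graded complement of $C_2(V)$, induction on weight gives $\varphi(U)=\varphi(V)=M(0)$. Hence
$$\ell\le\dim M(0)\le\dim V/C_2(V). \qquad ∎$$

This completes the proof of the Theorem.

## 5. Two complements

Neither of these is used above.

**Li's space $C_1(W)$.** Let $V_+$ and $W_+$ be the sums of the weight spaces whose weights have positive real part. Li defines
$$C_1(W)=L(-1)W+\operatorname{span}\{v_{-1}w:v\in V_+,\ w\in W_+\}.$$
His Proposition 3.7 also states that $C_1(W)$ has finite codimension when the real parts of the weights of the ordinary module $W$ are bounded below. This follows from (a) by the computation in [L1, Lemma 3.1], which we repeat.

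Choose $t\ge0$ with $L(-1)^tW\subseteq W_+$. Since $[L(-1),v_{-m}]=m\,v_{-m-1}$, the vector $v_{-d-2-t}w$ is congruent modulo $L(-1)W$ to a multiple of
$$v_{-d-2}L(-1)^tw=\frac1{(d+1)!}\big(L(-1)^{d+1}v\big)_{-1}L(-1)^tw\in C_1(W).$$
Hence $C_{d+2+t}(W)\subseteq C_1(W)$, and (a) applies.

**The hypothesis of Dong and Yu.** *The Lemma, and hence (a)–(d), also hold if one assumes instead that every $\mathbb Z$-graded weak module is completely reducible.*

*Proof.* Suppose $\dim T_k(W)=\infty$, and take $s=(w_j)\in P$ as in the proof of the Lemma. The submodule $Q$ generated by $s$ is $\mathbb Z$-graded by
$$Q(n)=Q\cap\prod_j W_{(h_j+n)}.$$
Being cyclic and completely reducible, $Q$ has finite length.

Let $Q_\ell\subseteq Q$ be the graded submodule of sequences whose first $\ell$ coordinates vanish. The vector $\prod_{j\le\ell}(L(0)-h_j)\,s$ lies in $Q_\ell$ but not in $Q_{\ell+1}$. So $Q_1\supsetneq Q_2\supsetneq\cdots$, a contradiction. ∎

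This gives the $C_2$-cofiniteness assertion of [DY, Theorem 4.5] without the universal enveloping algebra used there, and without assuming that $V$ is simple.
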